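# Strong Coordination over Multi-hop Line Networks by Exponential Races

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit strong coordination over a line network in which communication, common randomness and the local randomness of each node are all rate-limited. Vellambi, Kliewer and Bloch determined the capacity region for relays that operate in the functional mode. We give a short proof of their theorem. Every random variable is generated as the winner of an exponential race selected by a seed, and one application of the chain rule shows how long the seeds must be. The same argument yields their results for plentiful common randomness and for Markov actions. It also yields their general inner bound, with a correction term that we show to be necessary.

## I. Introduction

Agents in a networked system often have to act in a correlated way, although each sees only a part of the system. The resources that this takes are measured under two criteria [2]:

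- *empirical* coordination constrains the joint histogram of the actions; and
- *strong* coordination asks that their joint law be close in variational distance to that of a memoryless source.

For a single link, the trade-off between communication and common randomness was found by Cuff [3] and by Bennett et al. [4]. Bloch and Kliewer [5] gave bounds for two hops. Satpathy and Cuff [6] solved the line network under a secrecy constraint, with unlimited local randomness. Random binning offers another route to results of this kind [7], and the encoder's private randomness in a related source coding problem is studied in [8]. The subject is surveyed in [9].

Vellambi, Kliewer and Bloch [1] accounted for local randomness at every node of a line. Their main capacity theorem [1, Theorem 3] describes the whole region for the functional mode. Its achievability proof, the only one we know of, has five parts:

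1. a resolvability theorem for superposed codebooks;
2. a conditional resolvability theorem, and a lemma that joins the two;
3. inversion of the first node's operation by posterior sampling;
4. a list-size analysis of the randomness consumed by this sampling; and
5. a Fourier–Motzkin elimination.

In this work, one construction replaces the first four parts and an explicit allocation replaces the fifth. Our encoders are deterministic functions of their inputs and a shared seed. Averaged over the random code, the variables they are designed to produce have *exactly* the target law. It therefore suffices to show that the actions carry little information about the code, and the chain rule does this one variable at a time. We obtain:

- the functional-mode capacity region (Theorem 2), whose proof uses only Theorem 1 and two routine converse lemmas;
- the other two capacity results of [1] (Theorems 3 and 4); and
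- the multi-layer inner bound of [1], corrected, in all three modes (Theorem 5).

The ingredients are known. The race is the exponential functional representation of Li and El Gamal [10]. Describing its winner by its standing under a second pmf follows Li and Anantharam [11], and races are chained across networks in [12]. Subsampling shared randomness goes back to Newman [13] and, for channel simulation, to Winter [14]; see also [4]. Our use of Jensen's inequality is the standard resolvability estimate [15], [16], which appears in [1] as well. Forwarding spare random bits is the rate transfer of [1], and the converses are shortened forms of those in [1], [3]. Our contribution is the way these ideas are combined in Theorem 1.

Section II fixes notation and Section III states the problem. Section IV contains the results and Section V concludes. The appendix proves the two converse lemmas and Theorem 5.

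## II. Notation

Actions and auxiliary random variables (RVs) have finite alphabets, and logarithms are binary. We write $[i,j]=\{i,\dots,j\}$ and $x^+=\max(x,0)$. For a set $S$ of nodes, $X_S=(X_k)_{k\in S}$ and $\rho_S=\sum_{k\in S}\rho_k$. Tuples such as $Z_{>i}$ and $V_{<t}$ have the obvious meaning, and $X=X_{[1,h]}$ has alphabet $\mathcal X$.

Boldface denotes sequences of length $n$. Applied to sequences, $Q(\cdot|\cdot)$ is the $n$-fold product of the corresponding conditional pmf, chosen arbitrarily on conditions of probability zero. A rate $R$ stands for $\lfloor nR\rfloor$ bits.

## III. Problem Definition

Nodes $1,\dots,h$ lie on a line, and link $i$ leads from Node $i$ to Node $i+1$. A target pmf $\mathsf Q$ on $\mathcal X$ is given. Node 1 observes $\hat{\mathbf X}_1=\mathbf X_1\sim\mathsf Q_{X_1}^{\otimes n}$.

**Definition 1.** A code at rates $(R_c,R_1,\dots,R_{h-1},\rho_1,\dots,\rho_h)$ has common randomness $M_c$ of rate $R_c$ and local randomness $M_k$ of rate $\rho_k$ at Node $k$. These RVs are uniform, mutually independent, and independent of $\mathbf X_1$. The message $I_k$ on link $k$ has rate $R_k$. The first message is a function of $(\mathbf X_1,M_c,M_1)$. For $k\ge2$, the action $\hat{\mathbf X}_k$ and the message $I_k$ (if $k<h$) are functions of $(I_{k-1},M_c,M_k)$. The code is an *$\varepsilon$-code* if $\|P_{\hat{\mathbf X}}-\mathsf Q^{\otimes n}\|_1\le\varepsilon$.

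Three modes are distinguished by what $I_k$, $k\geq 2$, may depend on:

- *functional*: only $(I_{k-1},M_c)$;
- *action-dependent*: only $(I_{k-1},M_c,\hat{\mathbf X}_k)$; and
- *unrestricted*: anything that Definition 1 allows.

**Definition 2.** A rate tuple is *achievable* in a mode if that mode has $\varepsilon$-codes at these rates for every $\varepsilon>0$. The *capacity region* is the closure of the set of achievable tuples.

The non-strict inequalities here and in [1] describe this closure. Boundary points can fail to be achievable even in lossless source coding.

## IV. Results

### A. Inner Bound: An Achievable Scheme

#### 1) Choice of auxiliary random variables

**Definition 3.** A *schedule* is a sequence of RVs $V_0=X_1,V_1,\dots,V_m$ with joint pmf $Q$. Each $V_t$ is *held* by an interval $[i_t,j_t]$ of nodes, and Node $i_t$ is its *author*. We require that:

- each action $X_k$ is one of the $V_t$, held by Node $k$ alone, and $Q_X=\mathsf Q$; and
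- for $t\ge1$, there is a tuple $Y_t$ of earlier RVs held by the author such that $V_t\leftrightarrow Y_t\leftrightarrow V_{<t}$.

For each $t\ge1$ we also fix a subtuple $W_t$ of $Y_t$ that is held by all nodes of $[i_t,j_t]$.

Step $t$ has a *message rate* and a *seed rate*,
$$
a_t=I(V_t;Y_t|W_t),\qquad g_t=I(V_t;X|V_{<t}).
$$
The message travels from $i_t$ to $j_t$. The seed is a uniform string known to all holders. Its bits may be common, or may be local bits of a node $k\le i_t$ that are forwarded as far as $j_t$.

**Theorem 1.** *Fix a schedule. Let $c_t,r_{k,t}\ge0$, with $r_{k,t}=0$ for $k>i_t$, satisfy $c_t+\sum_k r_{k,t}\ge g_t$ for all $t\geq1$. Then the capacity region contains the tuple*
$$
R_c=\sum_t c_t,\qquad \rho_k=\sum_t r_{k,t},\qquad
R_i=\sum_{t:\,i_t\le i<j_t}a_t+\sum_{t:\,j_t>i}\ \sum_{k\le i}r_{k,t}. \tag{1}
$$
*If the local bits of each Node $k\ge2$ enter only the seed of $X_k$, the action-dependent mode suffices. If, in addition, each such node authors nothing but $X_k$, the functional mode suffices.*

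The next three subsections prove the theorem.

#### 2) Code construction

Let $(E(v))_v$ be finitely many independent exponential RVs of mean one, and let $p$ be a pmf. The ratio $E(v)/p(v)$ is exponential with parameter $p(v)$, or infinite if $p(v)=0$. Hence
$$
\arg\min_v \frac{E(v)}{p(v)}\sim p,\qquad \min_v \frac{E(v)}{p(v)}\ \text{ is exponential of mean one.} \tag{2}
$$

Fix $\delta>0$ and let $N_t=2^{\lceil n(g_t+2\delta)\rceil}$. Assemble independent uniform seeds $J_t\in[1,N_t]$ from common bits at rate $c_t$ and local bits at rates $r_{k,t}$. Node 1 draws and forwards the at most $2n\delta+O(1)$ bits that each seed still lacks.

The random code consists of one table per step. Table $E_t$ has an entry $E_t(\ell,\mathbf v)$ for each row $\ell\in[1,N_t]$ and each $\mathbf v\in\mathcal V_t^n$. All entries are independent exponential RVs of mean one. Starting from $\mathbf V_0=\mathbf X_1$, define
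$$
\mathbf F_{t,\ell}=\arg\min_{\mathbf v}\frac{E_t(\ell,\mathbf v)}{Q(\mathbf v|\mathbf Y_t)},\qquad \mathbf V_t=\mathbf F_{t,J_t}.
$$
Each step reads a fresh table, and $Q(\cdot|\mathbf Y_t)=Q(\cdot|\mathbf V_{<t})$. Thus (2) gives, for every $t\ge0$:
$$
\text{given }(\mathbf X_1,E_{\le t},J_{\le t}),\text{ the tuple }\mathbf V_{>t}\text{ has pmf }Q(\cdot|\mathbf V_{\le t}). \tag{3}
$$
In particular, $\mathbf V_{\le m}\sim Q^{\otimes n}$, and its action components $\mathbf X$ have pmf $\mathsf Q^{\otimes n}$.

The author can compute $\mathbf V_t$, and every holder can compute the list
$$
\mathcal L_t=\{\mathbf v:\ E_t(J_t,\mathbf v)\le 2^{n(a_t+2\delta)}Q(\mathbf v|\mathbf W_t)\}.
$$
The author sends the lexicographic position of $\mathbf V_t$ in $\mathcal L_t$ to the other holders, using $\lceil n(a_t+3\delta)\rceil$ bits. Step $t$ *fails* if $\mathbf V_t\notin\mathcal L_t$ or $|\mathcal L_t|>2^{n(a_t+3\delta)}$. Default values are used whenever a position is undefined or out of range.

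On receiving its message, each node processes the variables it holds in increasing order of $t$, using its own copies of the earlier ones. If no step fails, all copies are correct and $\hat{\mathbf X}=\mathbf X$.

The rates exceed (1) by $O(\delta)+O(1/n)$. Under the first mode hypothesis, everything a relay $k$ sends is determined by $(I_{k-1},M_c,\hat{\mathbf X}_k)$. Under the second, it merely forwards a part of $I_{k-1}$.

#### 3) Identifying the message rates

Since $\mathbb P(E_t(\ell,\mathbf v)\le x)\le x$ and $E_t$ is independent of $(J_t,\mathbf W_t)$, we have $\mathbb E|\mathcal L_t|\le2^{n(a_t+2\delta)}$. By Markov's inequality, the list is too long with probability at most $2^{-n\delta}$. Next,
$$
\frac{E_t(J_t,\mathbf V_t)}{Q(\mathbf V_t|\mathbf W_t)}
=\frac{E_t(J_t,\mathbf V_t)}{Q(\mathbf V_t|\mathbf Y_t)}\cdot\frac{Q(\mathbf V_t|\mathbf Y_t)}{Q(\mathbf V_t|\mathbf W_t)}.
$$
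With probability tending to one, the first factor is at most $2^{n\delta}$ by (2), and the second is at most $2^{n(a_t+\delta)}$ by the law of large numbers. Hence the probability that some step fails tends to zero.

#### 4) Identifying the seed rates

Let $E=(E_1,\dots,E_m)$. Then
$$
\begin{aligned}
I(E;\mathbf X)&=\sum_t I(E_t;\mathbf X|E_{<t})
\overset{(a)}{\le}\sum_t I(E_t;\mathbf X|E_{<t},\mathbf V_{<t})\\
&\overset{(b)}{=}\sum_t\mathbb E\log\frac{\sum_{\ell}Q(\mathbf X|\mathbf V_{<t},\mathbf F_{t,\ell})}{N_t\,Q(\mathbf X|\mathbf V_{<t})}\\
&\overset{(c)}{\le}\sum_t\mathbb E\log\left(1+\frac1{N_t}\cdot\frac{Q(\mathbf X|\mathbf V_{\le t})}{Q(\mathbf X|\mathbf V_{<t})}\right),
\end{aligned}\tag{4}
$$
where:

- $(a)$ holds because $E_t$ is independent of $(E_{<t},\mathbf V_{<t})$.
- $(b)$ follows from (3). Given $(E_{<t},\mathbf V_{<t})$, the pmf of $\mathbf X$ is $Q(\cdot|\mathbf V_{<t})$. Given $E_t$ as well, it is the average of $Q(\cdot|\mathbf V_{<t},\mathbf F_{t,\ell})$ over the values $\ell$ of the seed.
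- $(c)$ is Jensen's inequality, conditionally on $(J_t,\mathbf V_{\le m})$. The term $\ell=J_t$ equals $Q(\mathbf X|\mathbf V_{\le t})$. The other rows play no part in $\mathbf V_{\le m}$, so each other $\mathbf F_{t,\ell}$ still has pmf $Q(\cdot|\mathbf V_{<t})$, and its term has mean $Q(\mathbf X|\mathbf V_{<t})$.

The logarithm of $Q(\mathbf X|\mathbf V_{\le t})/Q(\mathbf X|\mathbf V_{<t})$ is a sum of $n$ bounded i.i.d. terms of mean $g_t$. It is always $O(n)$, and by Hoeffding's inequality it exceeds $n(g_t+\delta)$ with exponentially small probability. Each summand in the last line of (4) is therefore at most $\log(1+2^{-n\delta})+o(1)$, so $I(E;\mathbf X)\to0$.

Finally, $I(E;\mathbf X)=\mathbb E\,D(P_{\mathbf X|E}\|\mathsf Q^{\otimes n})$. Pinsker's and Jensen's inequalities give
$$
\mathbb E\,\|P_{\hat{\mathbf X}|E}-\mathsf Q^{\otimes n}\|_1\le 2\,\mathbb P(\text{some step fails})+\sqrt{2\ln2\cdot I(E;\mathbf X)}\longrightarrow0 .
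$$
For every large $n$, some realization of the tables is thus an $\varepsilon$-code. Letting $\delta\to0$ proves Theorem 1. ∎

### B. Functional-mode Capacity Region

The converses use two standard facts, which are proved in the appendix.

**Lemma 1.** *Consider an $\varepsilon$-code with $\varepsilon\le\frac12$. Let $U$ be uniform on $[1,n]$ and independent of all else, and let $\tilde X$ be the $U$-th letter of $\hat{\mathbf X}$. Then $\|P_{\tilde X}-\mathsf Q\|_1\le\varepsilon$. Moreover, for any function $\Theta$ of the RVs of the code and any sets $K,L,S$ of nodes,*
$$
\tfrac1nH(\Theta,\hat{\mathbf X}_S|\hat{\mathbf X}_K)\ \ge\ \tfrac1nI(\hat{\mathbf X}_L;\Theta,\hat{\mathbf X}_S|\hat{\mathbf X}_K)\ \ge\ I(\tilde X_L;\Theta,U,\tilde X_S|\tilde X_K)-\xi,
$$
*where $\xi=4\varepsilon\log(|\mathcal X|/\varepsilon)$.*

**Lemma 2.** *Let $Z=(Z_2,\dots,Z_h)$, and suppose that*
$$
Q_{XZ}=Q_Z\,Q_{X_1|Z}\prod_{k=2}^hQ_{X_k|Z_{\ge k}}. \tag{5}
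$$
*There is a pmf of the same form, with the same $Q_X$ and the same entropies $H(X_S|Z_{\ge k})$ for all $S$ and $k$, in which each $Z_k$ takes at most $|\mathcal X|+h2^h+1$ values.*

We can now prove the main theorem.

**Theorem 2** ([1, Theorem 3]). *A nonnegative rate tuple lies in the functional-mode capacity region if and only if there is a pmf of the form (5) with $Q_X=\mathsf Q$ such that, for all $1\le i<h$, $S\subseteq[i+1,h]$ and $T\subseteq[2,h]$,*
$$R_i\ge I(X_1;Z_{>i}), \tag{6}$$
$$R_c+R_i+\rho_S\ge I(X;Z_{>i})+H(X_S|Z_{>i}), \tag{7}$$
$$R_c+\rho_1+\rho_T\ge I(X_{[2,h]};Z,X_T|X_1). \tag{8}$$

*Proof.* For achievability, use the schedule $X_1,Z_h,\dots,Z_2,X_2,\dots,X_h$ with the following data. The last row uses (5).

| $V_t$ | holders | $Y_t$ | $W_t$ | $a_t$ | $g_t$ |
|---|---|---|---|---|---|
| $Z_k$ | $[1,k]$ | $X_1,Z_{>k}$ | $Z_{>k}$ | $I(X_1;Z_k\mid Z_{>k})$ | $\gamma_k=I(X;Z_k\mid X_1,Z_{>k})$ |
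| $X_k$ | $\{k\}$ | $Z_{\ge k}$ | $Z_{\ge k}$ | $0$ | $\eta_k=H(X_k\mid Z_{\ge k})$ |

Node $k\ge2$ supplies as much of the seed of $X_k$ as it can, leaving a deficit $d_k=(\eta_k-\rho_k)^+$. Arrange all seed bits not yet supplied in one string of blocks, in the order $k=h,h-1,\dots,2$. Block $k$ has rate $\gamma_k+d_k$ and is needed at no node beyond $k$. The blocks needed beyond link $i$ thus form a prefix, of rate
$$
G_i=I(X;Z_{>i}|X_1)+\sum_{k>i}d_k .
$$
Fill the string from the front with common bits, and let Node 1 draw the rest. Node 1 then uses local randomness at rate $(G_1-R_c)^+$, and link $i$ carries rate
$$
I(X_1;Z_{>i})+(G_i-R_c)^+ .
$$

By (5), $H(X_S|Z_{>i})=\sum_{k\in S}\eta_k$, and the right side of (8) equals $I(X;Z|X_1)+\sum_{k\in T}\eta_k$. Take $S=\{k>i:d_k>0\}$ and $T=\{k>1:d_k>0\}$. Then (7) and (8) read
$$
R_c+R_i\ge I(X_1;Z_{>i})+G_i,\qquad R_c+\rho_1\ge G_1 .
$$
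Together with (6), they show that every resource is within its budget. Theorem 1 applies in the functional mode.

For the converse, take functional $\varepsilon$-codes with $\varepsilon\to0$ whose rates tend to the given tuple. For each code, put $\Theta_i=(M_c,I_i)$ and $Z_{i+1}=(\Theta_i,U)$. In the functional mode, $Z_{>i}$ is a function of $Z_{i+1}$. For $k\ge2$, $\tilde X_k$ is a function of $(Z_k,M_k)$, and $M_2,\dots,M_h$ are independent of each other and of $(\tilde X_1,Z)$. Hence $(\tilde X,Z)$ has a pmf of the form (5). Further, the rates of the code satisfy
$$
\begin{aligned}
nR_i&\ge I(\mathbf X_1;I_i|M_c)\overset{(a)}=I(\mathbf X_1;\Theta_i),\\
n(R_c+R_i+\rho_S)&\overset{(b)}\ge H(\Theta_i,\hat{\mathbf X}_S),\\
n(R_c+\rho_1+\rho_T)&\overset{(c)}\ge H(\Theta_1,\hat{\mathbf X}_T|\mathbf X_1),
\end{aligned}
$$
where:

- $(a)$ holds because $M_c$ is independent of $\mathbf X_1$;
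- $(b)$ holds because $(M_c,I_i,M_S)$ determines $(\Theta_i,\hat{\mathbf X}_S)$; and
- $(c)$ holds because $(\mathbf X_1,M_c,M_1,M_T)$ determines $(\Theta_1,\hat{\mathbf X}_T)$.

Apply Lemma 1 to these three lines with $(L,K)=(\{1\},\emptyset)$, $([1,h],\emptyset)$ and $([2,h],\{1\})$, respectively. This gives (6)–(8) for $(\tilde X,Z)$, up to $\xi$. The right sides depend only on the quantities preserved in Lemma 2, so we may assume that the alphabets are fixed. Along a subsequence, all factors in (5) converge. The limit has action marginal $\mathsf Q$ and satisfies (6)–(8) by continuity. ∎

**Theorem 3** ([1, Theorem 4]). *If $R_c\ge H(X_{[2,h]}|X_1)$, a nonnegative tuple lies in the capacity region if and only if $R_i\ge I(X_1;X_{>i})$ for all $i<h$. The functional mode suffices.*

*Proof.* For achievability, take $Z_k=X_k$ in Theorem 2. Conversely, $\mathbf X_1\leftrightarrow(M_c,I_i)\leftrightarrow\hat{\mathbf X}_{>i}$ holds in every mode. So $nR_i\ge I(\mathbf X_1;M_c,I_i)\ge I(\mathbf X_1;\hat{\mathbf X}_{>i})$, and Lemma 1 completes the proof. ∎

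### C. Markov Actions

Suppose now that $X_1\leftrightarrow\cdots\leftrightarrow X_h$ under $\mathsf Q$. Treat $X_{h+1}$, $Z_h$ and $I_h$ as constants, and put
$$
\Gamma_{i,j}=H(X_{[i+1,j]}|X_i)+I(X_{j+1};Z_j|X_j).
$$

**Theorem 4** ([1, Theorem 5]). *A tuple lies in the closure of those achievable without common randomness if and only if there is a chain $X_1\leftrightarrow Z_1\leftrightarrow X_2\leftrightarrow\cdots\leftrightarrow Z_{h-1}\leftrightarrow X_h$ with $Q_X=\mathsf Q$ such that, for $1\le i<h$ and $i\le j\le h$,*
$$
\rho_{[1,j]}\ge\Gamma_{1,j},\qquad R_i+\rho_{[i+1,j]}\ge I(X_i;Z_i)+\Gamma_{i,j}. \tag{9}
$$

*Proof.* For achievability, schedule the RVs in the order of the chain, with $Z_k$ held by $[k,k+1]$. Each $Y_t$ is the preceding RV, and each $W_t$ is empty. The message rate of $Z_k$ is $I(X_k;Z_k)$. The seed rates of $Z_k$ and $X_k$ are $\gamma_k=I(X_{k+1};Z_k|X_k)$ and $\eta_k=H(X_k|Z_{k-1})$, with $\eta_1=0$. Since $\gamma_{k-1}+\eta_k=H(X_k|X_{k-1})$,
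$$
\Gamma_{i,j}=\gamma_i+\sum_{k=i+1}^j(\eta_k+\gamma_k).
$$
Let each node obtain from its predecessor the random bits that it lacks. The rate $f_i$ of unused bits on link $i$ obeys $f_h=0$ and $f_{k-1}=(f_k+\eta_k+\gamma_k-\rho_k)^+$. Therefore
$$
f_i=\max_{i\le j\le h}\ \sum_{k=i+1}^j(\eta_k+\gamma_k-\rho_k).
$$
The first condition in (9) says that $f_0=0$, so Node 1 lacks nothing. The second says that $R_i\ge I(X_i;Z_i)+\gamma_i+f_i$, which is the load on link $i$. Theorem 1 applies, and its code uses no common bits.

For the converse, put $Z_j=(I_j,U)$ for $j<h$, so that $\tilde X_j\leftrightarrow Z_j\leftrightarrow\tilde X_{j+1}$. Let $H_{i,j}=H(I_j,\hat{\mathbf X}_{[i+1,j]}|\hat{\mathbf X}_i)$. Both $(I_i,M_{[i+1,j]})$ and, when $i=1$, $(\mathbf X_1,M_{[1,j]})$ determine $(I_j,\hat{\mathbf X}_{[i+1,j]})$. Hence
$$
n\rho_{[1,j]}\ge H_{1,j},\qquad n(R_i+\rho_{[i+1,j]})\ge I(\hat{\mathbf X}_i;I_i)+H_{i,j}.
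$$
Lemma 1 gives $\frac1nI(\hat{\mathbf X}_i;I_i)\ge I(\tilde X_i;Z_i)-\xi$. With $L=[i+1,j+1]$, it also gives
$$
\tfrac1nH_{i,j}\ge H(\tilde X_{[i+1,j+1]}|\tilde X_i)-H(\tilde X_{j+1}|Z_j,\tilde X_j)-\xi .
$$
These bounds involve $Z_j$ only through the triple $(\tilde X_j,Z_j,\tilde X_{j+1})$. Apply the two-node case of Lemma 2 to each triple, and let $\varepsilon\to0$ along a subsequence on which all triples converge. Join the limits into one chain. Its action marginal is $\mathsf Q$, because $\mathsf Q$ is Markov and has the same consecutive pairs. For the same reason the last bound becomes $\Gamma_{i,j}$, which proves (9). ∎

### D. The Multi-layer Inner Bound

We close by recovering the general bound of [1, Section IV-A]. Let $\mathcal F$ be the set of intervals $[i,j]$ with $1\le i<j\le h$. Let $\Phi(s)$, $\Psi(k)$ and $\Omega(k)$ consist of the members of $\mathcal F$ that, respectively, strictly contain $s$, contain $k$, and contain $[k,k+1]$. Call $D\subseteq\mathcal F$ an *upper set* if $s\in D$ implies $\Phi(s)\subseteq D$.

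Consider RVs $A=(A_s)_{s\in\mathcal F}$ and $B_1,\dots,B_{h-1}$ with joint pmf
$$
\Big(\prod_{s\in\mathcal F}Q_{A_s|A_{\Phi(s)}}\Big)\,Q_{X_1|A_{\Psi(1)}}\prod_{k<h}Q_{B_k|X_kA_{\Omega(k)}}\,Q_{X_{k+1}|B_kA_{\Psi(k+1)}} \tag{10}
$$
and $Q_X=\mathsf Q$. (The scheme of [1] sets its further auxiliaries $C_k$ equal to $X_k$.) Put $a_s=I(X_1;A_s|A_{\Phi(s)})$ for $s\in\Psi(1)$, and $a_s=0$ otherwise. Put
$$
\begin{aligned}
\beta_k&=I(X_k;B_k|A), & \gamma_k&=I(X_{k+1};B_k|X_k,A),\\
\eta_{k+1}&=H(X_{k+1}|B_k,A), & \Delta_k&=I(B_k;A|A_{\Omega(k)}).
\end{aligned}
$$

**Theorem 5.** *Let $\mu_s^\pm,\kappa_k^\pm,\lambda_k\ge0$ satisfy, for all upper sets $D$ and all $k<h$,*
$$
\sum_{s\in D}\mu_s^+\ge I(X_1;A_D),\qquad \sum_{s\in D}(\mu_s^++\mu_s^-)\ge I(X;A_D), \tag{11}
$$
$$
\kappa_k^+\ge\beta_k,\qquad\kappa_k^++\kappa_k^-\ge\beta_k+\gamma_k,\qquad\kappa_k^++\kappa_k^-+\lambda_{k+1}\ge\beta_k+\gamma_k+\eta_{k+1}. \tag{12}
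$$
*Write $e_s=\mu_s^+-a_s$, $\sigma_k=\kappa_k^+-\beta_k$ and $\lambda_1=\sigma_h=0$. Then the capacity region contains*
$$
R_c=\sum_s\mu_s^-+\sum_k\kappa_k^-,\quad R_k=\kappa_k^++\Delta_k+\sum_{s\in\Omega(k)}\mu_s^+,\quad\rho_k=\lambda_k+\sigma_k+\sum_{j>k}e_{[k,j]}. \tag{13}
$$
*Suppose that $A_s$ is constant and $\mu_s^\pm=0$ for $s\notin\Psi(1)$. Then the action-dependent region contains the tuple obtained by moving each $\sigma_k$, $k\ge2$, from $\rho_k$ to $\rho_1$ and adding it to $R_1,\dots,R_{k-1}$. If also every $B_k$ is constant and $\kappa_k^\pm=0$, the functional mode suffices.*

*Proof.* See Appendix C. ∎

Conditions (11) and (12) are the nonredundant conditions of [1, Theorems 1 and 2]. The rate transfers by which [1] enlarges these regions replace local bits by common or forwarded bits, and they apply to our codes unchanged.

**Remark.** The term $\Delta_k$ is absent from the 2016 preprint [1]. Its $B_k$-codewords are drawn given $A_{\Omega(k)}$ but are analyzed as if drawn given all of $A$. The two laws agree exactly when $\Delta_k=0$, and then (13) is the bound of [1].

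The term cannot be dropped in general. Let $h=3$, let $X_1=X_2=X_3=A_{[1,2]}=B_2$ be a fair bit, and let the other auxiliaries be constant. Conditions (11) and (12) hold with $\mu^+_{[1,2]}=1$ and all other parameters zero. Without $\Delta_2=1$, formula (13) would give $R_2=0$, although Node 3 must reproduce $\mathbf X_1$.

The action-dependent formula for $R_k$ in the preprint also omits the transmitted rate $\kappa_k^+$, which we take to be a misprint. Neither point affects the capacity theorems of [1]. We have not checked these two points against the journal version.

## V. Conclusion

The achievability results of [1] follow from one rule: generating $V_t$ takes a message of rate $I(V_t;Y_t|W_t)$ and a shared seed of rate $I(V_t;X|V_{<t})$. Since the seeds are the only randomness used, the trade-offs between local and common randomness reduce to routing uniform bits along the line. We do not know whether Theorem 1 exhausts the unrestricted capacity region.

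## Appendix

### A. Proof of Lemma 1

Every letter of $\hat{\mathbf X}$ has a pmf within $\varepsilon$ of $\mathsf Q$, and hence so does $\tilde X$. The first inequality is immediate.

Two pmfs on a set $\mathcal A$ at distance at most $\varepsilon\le\frac12$ have entropies that differ by at most $\varepsilon\log(|\mathcal A|/\varepsilon)$ [17, Theorem 17.3.3]. So $\frac1nH(\hat{\mathbf X}_L|\hat{\mathbf X}_K)$ and $H(\tilde X_L|\tilde X_K)$ both lie within $\xi/2$ of $H_{\mathsf Q}(X_L|X_K)$. By subadditivity, and because conditioning reduces entropy,
$$
\tfrac1nH(\hat{\mathbf X}_L|\Theta,\hat{\mathbf X}_{S\cup K})\le H(\tilde X_L|\Theta,U,\tilde X_{S\cup K}).
$$
Subtracting gives the second inequality. ∎

### B. Proof of Lemma 2

Take $k=h,\dots,2$ in turn. For each value $z$ of $Z_{>k}$, vary $Q_{Z_k|Z_{>k}=z}$ while keeping the conditional pmf of $(X,Z_{<k})$ given $Z_{\ge k}$ fixed. Only the factor $Q_Z$ of (5) changes.

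The pmf of $X$ given $Z_{>k}=z$ and the entropies $H(X_S|Z_{[l,k]},Z_{>k}=z)$, $l\le k$, are linear in the varied pmf. They amount to at most $|\mathcal X|+h2^h$ numbers. By Carathéodory's theorem, a pmf with at most $|\mathcal X|+h2^h+1$ atoms preserves them all. The law of $(X,Z_{>k})$ is then unchanged, so the entropies $H(X_S|Z_{\ge l})$ with $l>k$ are preserved too. Finally, relabel the remaining values of $Z_k$ separately for each $z$. This affects neither (5) nor any of these entropies. ∎

### C. Proof of Theorem 5

Theorem 1 provides codes for all large $n$, so time-sharing is allowed. The capacity region of a mode thus contains the closed convex hull of all tuples that dominate a tuple (1) valid for that mode. Assign nonnegative prices $c,p_k,q_k$ to $R_c,R_k,\rho_k$. By the separating hyperplane theorem, it suffices to find, for every choice of prices, a tuple (1) that costs no more than the tuple claimed.

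We do so by a greedy ordering, as in Edmonds [18]. We use twice the following consequence of summation by parts:

$(*)$ If $x_1\ge x_2\ge\dots\ge0$ and all partial sums of $(y_l)$ are nonnegative, then $\sum_l x_ly_l\ge0$.

*Prices of seeds.* Let $u_{[i,j]}=q_i+p_i+\dots+p_{j-1}$ in the unrestricted mode, and $u_{[i,j]}=q_1+p_1+\dots+p_{j-1}$ in the other two. Put
$$
w_s=\min\Big\{c,\ \min_{s'\supseteq s}u_{s'}\Big\},\qquad v_k=w_{[k,k+1]},\qquad v_k'=\min\{v_k,q_{k+1}\}.
$$
Within the given mode, a seed bit for holders $s$ can be supplied at price at most $w_s$, and a seed bit for $X_{k+1}$ at price at most $v_k'$. Order $\mathcal F$ by nonincreasing $w_s$, with longer intervals first among ties. Since $w_s$ is nondecreasing under inclusion, every initial segment is an upper set.

*The schedule.* List $X_1$, then the $A_s$ in this order, then $B_1,X_2,\dots,B_{h-1},X_h$. Omit constant auxiliaries.

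- $A_s$ is held by $s$, with $W_t=A_{\Phi(s)}$. We take $Y_t=(X_1,W_t)$ if $s\in\Psi(1)$, and $Y_t=W_t$ otherwise.
- $B_k$ is held by $[k,k+1]$, with $W_t=A_{\Omega(k)}$ and $Y_t=(X_k,W_t)$.
- $X_{k+1}$ has $Y_t=W_t=(B_k,A_{\Psi(k+1)})$.

The intervals in $\Psi(1)$ are nested, so $Q_{X_1A_{\Psi(1)}}=Q_{X_1}\prod_{s\in\Psi(1)}Q_{A_s|X_1A_{\Phi(s)}}$. Substituting this into (10) verifies the Markov conditions of Definition 3.

The message rates of $A_s$ and $B_k$ are $a_s$ and $I(X_k;B_k|A_{\Omega(k)})=\beta_k+\Delta_k$. Given $A$, the RVs $X_1,B_1,X_2,\dots$ form a Markov chain, so the seed rates of $B_k$ and $X_{k+1}$ are $\gamma_k$ and $\eta_{k+1}$. Denote the seed rate of $A_s$ by $g_s$.

*Comparison of costs.* After the cost of the messages is subtracted, the claimed tuple costs
$$
\sum_s(c\mu_s^-+u_se_s)+\sum_{k<h}\big(c\kappa_k^-+u_{[k,k+1]}\sigma_k+q_{k+1}\lambda_{k+1}\big). \tag{14}
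$$
Our seeds cost at most $\sum_sw_sg_s+\sum_k(v_k\gamma_k+v_k'\eta_{k+1})$. By (12), the $k$-th term in the second sum of (14) is at least
$$
(v_k-v_k')(\kappa_k^-+\sigma_k)+v_k'(\kappa_k^-+\sigma_k+\lambda_{k+1})\ \ge\ v_k\gamma_k+v_k'\eta_{k+1}.
$$

It remains to treat the first sum. In an upper set $D$, the RVs indexed outside $\Psi(1)$ are generated from those indexed inside it. Hence
$$
I(X_1;A_D)=I(X_1;A_{D\cap\Psi(1)})=\sum_{s\in D}a_s .
$$
Thus (11) gives $\sum_{l\ge j}e_{[1,l]}\ge0$ for every $j$. The difference $u_{[1,j]}-w_{[1,j]}=(u_{[1,j]}-c)^+$ is nondecreasing in $j$, so $(*)$ yields $\sum_{s\in\Psi(1)}(u_s-w_s)e_s\ge0$. For the other intervals, $e_s\ge0$ and $u_s\ge w_s$. Since also $c\ge w_s$, the first sum in (14) is at least $\sum_sw_s(\mu_s^-+e_s)$.

For every initial segment $D$, condition (11) and the chain rule give
$$
\sum_{s\in D}(\mu_s^-+e_s)\ge I(X;A_D)-I(X_1;A_D)=I(X;A_D|X_1)=\sum_{s\in D}g_s .
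$$
A second use of $(*)$ shows that $\sum_sw_s(\mu_s^-+e_s)\ge\sum_sw_sg_s$, as required. ∎

## References

[1] B. N. Vellambi, J. Kliewer, and M. R. Bloch, "Strong coordination over multi-hop line networks," arXiv:1602.09001, 2016. Numbering refers to this preprint. Journal version: *IEEE Trans. Inf. Theory*, vol. 64, no. 2, pp. 1132–1162, 2018.

[2] P. Cuff, H. Permuter, and T. Cover, "Coordination capacity," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, 2010.

[3] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, vol. 59, no. 11, 2013.

[4] C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor, and A. Winter, "Quantum reverse Shannon theorem," arXiv:0912.5537.

[5] M. R. Bloch and J. Kliewer, "Strong coordination over a line network," arXiv:1305.5992, 2013.

[6] S. Satpathy and P. Cuff, "Secure cascade channel synthesis," arXiv:1506.00194, 2015.

[7] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," arXiv:1203.0730, 2012.

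[8] Y. Hamdi, A. B. Wagner, and D. Gündüz, "The rate-distortion-perception trade-off: The role of private randomness," arXiv:2404.01111, 2024.

[9] C. T. Li, "Channel simulation: Theory and applications to lossy compression and differential privacy," *Found. Trends Commun. Inf. Theory*, vol. 21, no. 6, 2024.

[10] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, no. 11, 2018.

[11] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018.

[12] Y. Liu and C. T. Li, "One-shot coding over general noisy networks," arXiv:2402.06021, 2024.

[13] I. Newman, "Private vs. common random bits in communication complexity," *Inf. Process. Lett.*, vol. 39, no. 2, 1991.

[14] A. Winter, "Compression of sources of probability distributions and density operators," arXiv:quant-ph/0208131, 2002.

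[15] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, no. 4, 2006.

[16] J. Hou and G. Kramer, "Informational divergence approximations to product distributions," in *Proc. Canadian Workshop Inf. Theory*, 2013.

[17] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[18] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*. Gordon and Breach, 1970.
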